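\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{natbib}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xn}{\mathbb{X}_n}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Reeb}{\mathrm{R}_f(\mathcal{X})}
\newcommand{\Map}{\mathrm{M}_n}
\newcommand{\fR}{f_{\mathrm{R}}}
\newcommand{\fI}{f_{\mathcal{I}}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Dg}{\mathrm{Dg}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\rch}{\mathrm{rch}}
\newcommand{\disth}{d_{\mathrm{H}}}
\newcommand{\dper}{d_{\Delta}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\title{A direct proof of the approximation inequality for Mapper}
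\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we give a short proof of the theorem of Carri\`ere, Michel and Oudot
that the Mapper of a dense sample lies within bottleneck distance $r+2\omega(\delta)$ of the Reeb graph.
We write down one space that projects onto both graphs with connected fibers,
and we apply the classical stability theorem for persistence diagrams once, on that space.
No Rips complex reconstruction, structure theory of the Mapper or cosheaf theory is needed.
The argument also improves the bound to $r+\omega(\delta/\sqrt2)$ and removes the hypothesis on the convexity radius.
\end{abstract}

\section{Introduction}

Unsupervised methods look for structure in data that carry no labels. Their output cannot be checked against a test set,
so it is useful to know which object they estimate, and with what error.
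In Topological Data Analysis, this question arises for the Mapper algorithm of \cite{Singh07}.

The input of Mapper is a point cloud $\Xn$, sampled from a space $\X$, together with a real-valued filter $f$.
The filter values are covered by overlapping intervals of length $r$, the points above each interval are clustered at some scale $\delta$,
and clusters that share a point are joined by an edge.
Practitioners read the branches and loops of this graph as subpopulations of the data, see e.g.~\cite{Lum13}.
The object being estimated is the Reeb graph of $f$ on $\X$.

\cite{CMO18} made this precise. Their main theorem bounds the bottleneck distance between the extended persistence diagrams
of the two graphs by $r+2\omega(\delta)$, where $\omega$ is a modulus of continuity for $f$.
Their convergence rates, parameter choices and confidence regions rest on this inequality.
Its proof combines three earlier results. The first identifies the Mapper of the sample with the Mapper of a Rips complex,
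and the second compares the Mapper of a space with its Reeb graph; both come from the structure theory of \cite{CO18}.
The third compares the Reeb graph of the Rips complex with that of $\X$, and extends a reconstruction theorem of \cite{Dey13}.

Another line of work measures the error in the interleaving distance $d_I$ of \cite{deSilva16},
see \cite{Munch16}, \cite{Brown21} and \cite{Bjerkevik25}.
The closest to our setting is \cite{Pegoraro26}. These authors interleave the Reeb cosheaf of $\X$ with that of a neighborhood graph,
pass to a Mapper by a theorem of \cite{Brown21}, and return to diagrams by showing that the bottleneck distance is at most $2d_I$.
This route again chains three comparisons. It also deals with a cosheaf version of the Mapper rather than the nerve,
and its last step doubles the error.

Our goal in this article is to prove the inequality with a single comparison.
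To each sample point $p$ we attach a ball $W_p$ in $\X$ and a union $T_p$ of at most two stars in the Mapper.
The set $\bigcup_p W_p\times T_p$ projects onto both factors with connected fibers.
Hence the two diagrams come from two functions on one space, and these functions are close, because on $W_p\times T_p$ both are close to $f(p)$.
Apart from textbook topology and the facts needed to define the diagrams, the only result we quote is the stability theorem of \cite{Cohen09},
which also underlies the original proof.

The idea of comparing two Reeb graphs on a common domain is that of the universal distance of \cite{Bauer21}.
Building such a domain as a union of products with connected fibers is a device of \cite{Bauer22},
who use it to compare distances between abstract Reeb graphs.
Our three preliminary lemmas are known as well, and we prove them so that no work is left to references.
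The contribution of this article is the choice of the sets $W_p$ and $T_p$, which handles the sampling error and the cover error together.

Section~\ref{sec:approx} recalls the definitions and states the inequality, Theorem~\ref{thm:main}.
Section~\ref{sec:stat} recovers the rate of convergence.
The proofs are in Appendix~\ref{sec:proofs}; that of Theorem~\ref{thm:main} consists of Sections~\ref{sec:prelim} and~\ref{sec:proofmain}.

\section{Approximating a Reeb graph with Mapper}\label{sec:approx}

\subsection{Background on Reeb graphs and Mappers}

Throughout, $\X$ is a smooth compact submanifold of $\R^D$, $\Xn\subset\X$ is a set of $n$ points,
$B(c,t)$ is a closed Euclidean ball, and $\disth$ is the Euclidean Hausdorff distance.
Every point at distance less than the \emph{reach} $\rch$ from $\X$ has a unique nearest point in $\X$; this is the only property of the reach that we use.

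\paragraph{Reeb graph.}
Given a continuous filter $f:\X\to\R$, the \emph{Reeb graph} $\Reeb$ is obtained by collapsing each connected component of each level set of $f$ to a point.
We write $\pi:\X\to\Reeb$ for the quotient map, and define $\fR$ by $f=\fR\circ\pi$.
As in \cite{CMO18}, the filter is assumed to be \emph{Morse-type}: between finitely many critical values, $\X$ is a cylinder over a compact locally connected space,
these cylinders attach continuously to the critical levels, and level sets have finitely generated homology.
We use this assumption only through the following standard consequence, which makes the diagram of the Reeb graph well defined \citep[see][]{deSilva16}.

\medskip
\noindent{\bf Key fact:} $\Reeb$ is a finite multigraph, and $\fR$ is injective on each edge.
\medskip

We parametrize each edge by $\fR$, so that $\fR$ is piecewise linear (PL).

\paragraph{Mapper.}
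Fix a resolution $r>0$, a gain $g\in(0,\frac12)$ and a scale $\delta$.
Let $G$ be the graph on $\Xn$ whose edges are the pairs $pq$ with $\|p-q\|\le\delta$.
We call a subset of $\Xn$ \emph{$G$-connected} if it is nonempty and induces a connected subgraph of $G$.

Let $\I$ be a cover of $f(\Xn)$ by open intervals $I_s=(l_s,u_s)$, $1\le s\le S$, with strictly increasing endpoints.
The intervals have length $r$, except that the first and the last may be shorter.
Consecutive intervals overlap in length $u_s-l_{s+1}=gr$, and other pairs are disjoint.

\begin{defin}
A \emph{cluster} of $I_s$ is a maximal $G$-connected subset of $\Xn\cap f^{-1}(I_s)$.
The \emph{Mapper} $\Map$ has a vertex for each cluster of each interval, and an edge between two vertices whenever their clusters intersect.
The function $\fI:\Map\to\R$ is linear on edges, and sends the clusters of $I_s$ to the midpoint of $I_s\setminus(I_{s-1}\cup I_{s+1})$,
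where $I_0=I_{S+1}=\emptyset$.
\end{defin}

\begin{rmq}
The text of \cite{CMO18} leaves the lengths of the two extreme intervals free, but the proof given there uses lengths at most $r$ and overlaps $gr$ throughout.
We have made this explicit. Some such convention is necessary, since a long extreme interval could hide an arbitrarily tall loop.
\end{rmq}

\subsection{Extended persistence and the metric $\dper$}

\paragraph{Extended persistence.}
Let $F$ be a PL function on a compact polyhedron $K$. Write $K^J=F^{-1}(J)$ for a closed interval $J$,
and $K^{\le\beta}$, $K^{\ge\alpha}$ for the sublevel and superlevel sets. Homology is taken over a field.
The \emph{extended persistence module} in degree $k$ consists of the spaces $H_k(K^{\le\beta})$ with $\beta$ increasing,
followed by the spaces $H_k(K,K^{\ge\alpha})$ with $\alpha$ decreasing. The two halves meet at $H_k(K)$.

This module is a finite direct sum of interval modules, each recorded by the point $(b,d)$ of its birth and death values.
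The point has type $\Ord_k$ if the interval lies in the first half, $\Rel_k$ if it lies in the second half, and $\Ext_k$ if it passes through $H_k(K)$.
Let $\Ext_1^-$ be the part of $\Ext_1$ where $d<b$, and set
$$\Dg(K,F)=\Ord_0\sqcup\Ext_0\sqcup\Rel_1\sqcup\Ext_1^-.$$
For $\Reeb$ and $\Map$ no other types occur, and this is the diagram used by \cite{CMO18}.

\paragraph{Bottleneck distance.}
A partial matching between two diagrams has \emph{cost} at most $\varepsilon$ if matched points are within $\varepsilon$ of each other
and unmatched points are within $\varepsilon$ of the diagonal, in the $\ell_\infty$ norm.
The \emph{bottleneck distance} $\dper$ is the least cost of a partial matching that preserves types.
We write $\dper(\Reeb,\Map)$ for the distance between $\Dg(\Reeb,\fR)$ and $\Dg(\Map,\fI)$.

\begin{thm}[Stability, \citealp{Cohen09}]\label{thm:stab}
Let $F,F'$ be PL functions on a compact polyhedron $K$, with $\|F-F'\|_\infty\le\varepsilon$.
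For each of the types $\Ord_k$, $\Rel_k$ and $\Ext_k$, the points of that type for $F$ and for $F'$ admit a partial matching of cost at most $\varepsilon$.
\end{thm}

This is ordinary stability \citep{Chazal16} for the modules $t\mapsto H_k(K^{\le t},K^{\ge T-t})$ of $F$ and $F'$, which are $\varepsilon$-interleaved by inclusions.
For a large constant $T$, a gap wider than $2\varepsilon$ separates the two halves, so the matching preserves types.

\subsection{The approximation inequality}

A \emph{modulus of continuity for $f$} is here any non-decreasing function $\omega:\R^+\to\R^+$
such that $|f(x)-f(x')|\le\omega(\|x-x'\|)$ for all $x,x'\in\X$.

\begin{thm}\label{thm:main}
Let $f$ be a Morse-type filter on $\X$ with modulus of continuity $\omega$. Suppose that
\begin{align}
&\delta<\sqrt2\,\rch, \label{H1}\\
&|f(p)-f(q)|<gr\quad\text{for all } p,q\in\Xn \text{ with } \|p-q\|\le\delta, \label{H2}\\
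&\disth(\X,\Xn)\le\bigl(1-1/\sqrt2\bigr)\,\delta. \label{H3}
\end{align}
Then
\begin{equation}\label{eq:main}
\dper(\Reeb,\Map)\le r+\omega\bigl(\delta/\sqrt2\bigr).
\end{equation}
\end{thm}

\paragraph{Comparison of the hypotheses.}
Theorem~7 of \cite{CMO18}, numbered 2.7 in the arXiv version, assumes \eqref{H2} together with
$\delta\le\frac14\min\{\rch,\rho\}$ and $4\disth(\X,\Xn)\le\delta$, where $\rho$ is the convexity radius.
Its conclusion is $\dper(\Reeb,\Map)\le r+2\omega(\delta)$.
Since $\frac14<1-1/\sqrt2$, those assumptions imply \eqref{H1} and \eqref{H3}, and \eqref{eq:main} implies that conclusion.
Thus Theorem~\ref{thm:main} contains the original statement.

\paragraph{Sharpness of the upper bound.}
No constant smaller than $1$ can stand in front of $r$ for all gains.
Take $I_1=(0,r)$ and $I_2=((1-g)r,(2-g)r)$, and let $f$ be the height on a round circle whose heights fill $[\eta,(2-g)r-\eta]$, with $\eta>0$ small.
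With $n$ evenly spaced points and $\delta=4\disth(\X,\Xn)$, the hypotheses hold for large $n$, and $\Map$ is a single edge.
The loop of the Reeb graph is then unmatched, at cost $(1-g/2)r-\eta$, while $\omega(\delta)=\delta$ tends to $0$.

\paragraph{Approximate filters.}
The Mapper is often computed from estimated filter values. The same proof covers this case.

\begin{cor}\label{cor:filter}
Let $f$ and $\omega$ be as in Theorem~\ref{thm:main}, and assume \eqref{H1} and \eqref{H3}.
Let $\hat f:\Xn\to\R$ be any function that satisfies \eqref{H2}, and let $\hat{\mathrm M}_n$ be its Mapper. Then
$$\dper(\Reeb,\hat{\mathrm M}_n)\le r+\omega\bigl(\delta/\sqrt2\bigr)+\max_{p\in\Xn}|f(p)-\hat f(p)|.$$
\end{cor}

The corresponding corollary of \cite{CMO18} has $2r+2\omega(\delta)$ in place of the first two terms, and requires \eqref{H2} for both filters.

\section{Statistical consequences for Mapper}\label{sec:stat}

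Theorem~\ref{thm:main} and Corollary~\ref{cor:filter} can replace their counterparts wherever \cite{CMO18} use them.
We illustrate this in the simplest of their settings, with their choice of scale.

\paragraph{Generative model.}
The points are drawn independently from a distribution $\mathbb P$ with support $\X$.
We assume that $\mathbb P$ is \emph{$(a,b)$-standard}, that is, $\mathbb P(B(x,t))\ge\min\{1,at^b\}$ for all $x\in\X$ and $t>0$.

\begin{prop}\label{prop:rate}
Let $n\ge2$ be such that $\delta_n=8\left(\frac{2\log n}{an}\right)^{1/b}<\sqrt2\,\rch$.
With probability at least $1-2^{b-1}/(n\log n)$, the following holds for all Morse-type filters $f$ with modulus of continuity $\omega$.
If $\Map$ has scale $\delta_n$ and a resolution $r\le2\omega(\delta_n)/g$ that satisfies \eqref{H2}, then
$$\dper(\Reeb,\Map)\le(1+2/g)\,\omega(\delta_n).$$
\end{prop}

Any $r$ with $\omega(\delta_n)<gr\le2\omega(\delta_n)$ is admissible.
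The minimax lower bound of \cite{CMO18} does not depend on the approximation inequality, and we do not revisit it.

\section{Conclusion}

In this article, we obtained the approximation inequality for Mapper from one application of the stability theorem,
with weaker hypotheses and a smaller bound (Theorem~\ref{thm:main}).
The proof realizes $\Reeb$ and $\Map$ as the Reeb graphs of two close functions on one space.
So \eqref{eq:main} also holds for the universal distance, which is defined as an infimum over such realizations \citep{Bauer21,Bauer22}.

\paragraph{Future directions.}
We have not determined the best constants in \eqref{H1}, in \eqref{H3} or inside $\omega$.
It would also be of interest to adapt the construction to the MultiNerve Mapper of \cite{CO18}.

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary results}\label{sec:prelim}

The first lemma is a classical property of the reach of \cite{Federer59}; see \cite{Boissonnat19} for stronger statements.

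\begin{lem}\label{lem:ball}
If $c\in\R^D$ and $t<\rch$, then $\X\cap B(c,t)$ is empty or connected.
\end{lem}

\begin{proof}
Let $z\in\X\cap B(c,t)$. Each point $y$ of the segment $[c,z]$ is within $t$ of $\X$, so it has a unique nearest point $\xi(y)\in\X$.
The map $\xi$ is continuous, by uniqueness and the compactness of $\X$. Moreover
$$\|\xi(y)-c\|\le\|\xi(y)-y\|+\|y-c\|\le\|z-y\|+\|y-c\|=\|z-c\|\le t.$$
So $\xi([c,z])$ is a path in $\X\cap B(c,t)$ from $z$ to the point $\xi(c)$, which does not depend on $z$.
\end{proof}

A continuous map between compact Hausdorff spaces is \emph{monotone} if its fibers are nonempty and connected.
For example, $\pi$ is monotone. The next lemma is standard, see e.g.\ Proposition~3 in \cite{Bauer21}.

\begin{lem}\label{lem:monotone}
Under a monotone map $\varphi$, the preimage of a closed connected set $A$ is connected.
In particular, a composition of monotone maps is monotone.
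\end{lem}

\begin{proof}
Split $\varphi^{-1}(A)$ into disjoint closed sets $E$ and $E'$. Each fiber over $A$ lies in one of them.
So $\varphi(E)$ and $\varphi(E')$ are disjoint compact sets with union $A$, and one of them is empty.
\end{proof}

The last lemma is a form of the known relation between the diagram of a function and that of its Reeb graph \citep[see][]{CO18}.
Its proof is the simplest case of the link between extended persistence and interlevel sets found by \cite{Carlsson09} and \cite{Bendich13}.

\begin{lem}\label{lem:diagram}
Let $\varphi:K\to L$ be a monotone map between compact polyhedra, and let $h:L\to\R$ be such that $h$ and $h\circ\varphi$ are PL.
Then $\Dg(K,h\circ\varphi)=\Dg(L,h)$.
\end{lem}

\begin{proof}
Let $J$ be a closed interval, possibly unbounded.
By Lemma~\ref{lem:monotone}, $\varphi$ gives a bijection between the components of the polyhedra $K^J=\varphi^{-1}(L^J)$ and $L^J$.
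It therefore induces isomorphisms $H_0(K^J)\to H_0(L^J)$, which commute with inclusions of intervals.
So it suffices to show that, for any PL function on a compact polyhedron $K$, the spaces $H_0(K^J)$ and the maps between them determine the four types.

\emph{Types $\Ord_0$ and $\Ext_0$.}
The module in degree $0$ consists of the spaces $H_0(K^{\le\beta})$ and of the cokernels of the maps $H_0(K^{\ge\alpha})\to H_0(K)$.

\emph{Type $\Rel_1$.}
Dividing the spaces $H_1(K,K^{\ge\alpha})$ by the images of $H_1(K)$ removes the extended intervals and leaves the relative ones.
By the exact sequence of the pair, the quotient is naturally isomorphic to the kernel of $H_0(K^{\ge\alpha})\to H_0(K)$.

\emph{Type $\Ext_1^-$.}
The interval decomposition provides a basis $(e_i)$ of $H_1(K)$, indexed by the points $(b_i,d_i)$ of $\Ext_1$.
The $e_i$ with $b_i\le\beta$ span the image of $H_1(K^{\le\beta})$.
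The $e_i$ with $d_i\ge\alpha$ span the kernel of $H_1(K)\to H_1(K,K^{\ge\alpha})$, which is the image of $H_1(K^{\ge\alpha})$.
Hence, for $\alpha<\beta$, the number $N(\alpha,\beta)$ of points with $d_i<\alpha$ and $b_i>\beta$
is the dimension of the cokernel of the first map in the Mayer--Vietoris sequence
$$H_1(K^{\le\beta})\oplus H_1(K^{\ge\alpha})\to H_1(K)\to H_0(K^{[\alpha,\beta]})\to H_0(K^{\le\beta})\oplus H_0(K^{\ge\alpha}).$$
By exactness, $N(\alpha,\beta)$ is the dimension of the kernel of the last map, which involves only $H_0$.
Finally, the multiplicity of a point $(b,d)$ with $d<b$ is
$N(d+\eta,b-\eta)-N(d,b-\eta)-N(d+\eta,b)+N(d,b)$ for small $\eta>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Call a family $(A_p)_{p\in\Xn}$ of nonempty compact connected subsets of a space $Y$ a \emph{patch system}%
\footnote{The two conditions resemble the axioms of tree-decompositions \citep{Robertson86}.} if
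\begin{itemize}
\item[(P1)] $A_p\cap A_q\neq\emptyset$ for every edge $pq$ of $G$;
\item[(P2)] the set $\{p: y\in A_p\}$ is $G$-connected for every $y\in Y$.
\end{itemize}
By (P1), the union of the $A_p$ over a $G$-connected set of indices is connected.

\paragraph{Step 1: patches on $\X$.}
Let $W_p=\X\cap B(p,\delta/\sqrt2)$. This set is connected, by \eqref{H1} and Lemma~\ref{lem:ball}.

For (P1), let $c$ be the midpoint of an edge $pq$. The set $\X\cap B(c,\delta/2)$ contains $p$ and $q$ and is connected,
so it contains a point $x$ equidistant from them.
Then $\|x-p\|^2=\|x-c\|^2+\|c-p\|^2\le\delta^2/2$, and $x\in W_p\cap W_q$.

For (P2), let $q$ be a sample point nearest to $x\in\X$. By \eqref{H3}, we have $x\in W_q$,
and every $p$ with $x\in W_p$ satisfies $\|p-q\|\le\delta/\sqrt2+(1-1/\sqrt2)\delta=\delta$.
So every such $p$ is equal or adjacent to $q$.

\paragraph{Step 2: patches on $\Map$.}
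Each edge of $\Map$ joins a cluster of some $I_s$ to a cluster of $I_{s+1}$, and along it $\fI$ runs from $I_s\setminus I_{s+1}$ to $I_{s+1}\setminus I_s$.
Cut the edge into two closed pieces, at a point where $\fI$ lies in $I_s\cap I_{s+1}$.
For a cluster $C$ of $I_s$, let the star $\St(C)$ be the vertex $C$ together with the pieces incident to it. Then $\fI(\St(C))\subset I_s$.

Let $T_p=\bigcup_{C\ni p}\St(C)$. This is one star, or two stars with a common cut point, so it is connected.
If $p\in C$ and $m\in\St(C)$, then $f(p)$ and $\fI(m)$ lie in the same interval of $\I$. Hence
\begin{equation}\label{eq:star}
|f(p)-\fI(m)|\le r\qquad\text{for all } m\in T_p.
\end{equation}

For (P1), let $pq$ be an edge of $G$ with $f(p)\le f(q)$, and let $I_s$ be the last interval that contains $f(p)$.
If $f(q)\notin I_s$, then $s<S$, $f(q)\ge u_s$ and $f(p)\le l_{s+1}=u_s-gr$, which contradicts \eqref{H2}.
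So $p$ and $q$ belong to a common cluster $C$ of $I_s$, and $\St(C)\subset T_p\cap T_q$.

For (P2), a point $m\in\Map$ either lies in exactly one star $\St(C)$, or is the cut point of an edge $CC'$.
The set $\{p:m\in T_p\}$ is $C$ in the first case. In the second case it is $C\cup C'$, with $C\cap C'\ne\emptyset$. Both sets are $G$-connected.

\paragraph{Step 3: the common space.}
Set
$$Z_0=\bigcup_{p\in\Xn}W_p\times T_p\ \subset\ \X\times\Map,
\qquad
Z=\bigcup_{p\in\Xn}\pi(W_p)\times T_p\ \subset\ \Reeb\times\Map.$$
The fiber of $Z_0$ over $x\in\X$ is a copy of the union of the $T_p$ with $x\in W_p$.
It is nonempty and connected, by (P2) for $(W_p)$ and (P1) for $(T_p)$.
Exchanging the two systems gives the same for the fibers over $\Map$.
So $Z_0\to\Map$ is monotone, and so is $Z_0\to\X\to\Reeb$ by Lemma~\ref{lem:monotone}.
The fibers of the two projections of $Z$ are the images, under $\pi\times\mathrm{id}$, of the fibers of these two maps.
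Hence both projections of $Z$ are monotone.

A compact connected subset of a finite graph meets each edge in at most two closed segments, possibly reduced to points.
So we may subdivide $\Reeb$ and $\Map$ into simplicial graphs in which all the $\pi(W_p)$ and $T_p$ are subgraphs.
Then $Z$ is a union of cells of the product. It is thus a compact polyhedron, and the functions
$$F(y,m)=\fR(y),\qquad F'(y,m)=\fI(m)$$
are PL on it. Lemma~\ref{lem:diagram} gives $\Dg(Z,F)=\Dg(\Reeb,\fR)$ and $\Dg(Z,F')=\Dg(\Map,\fI)$.

\paragraph{Step 4: stability.}
Every point of $Z$ has the form $(\pi(x),m)$, with $x\in W_p$ and $m\in T_p$ for some $p$. At this point, by \eqref{eq:star},
\begin{equation}\label{eq:close}
|F-F'|\le|f(x)-f(p)|+|f(p)-\fI(m)|\le\omega\bigl(\delta/\sqrt2\bigr)+r=:\varepsilon.
\end{equation}
Theorem~\ref{thm:stab} provides matchings of cost at most $\varepsilon$ for the types $\Ord_0$, $\Ext_0$, $\Rel_1$ and $\Ext_1$.
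In the last one, keep only the pairs with both points in $\Ext_1^-$.
A point of $\Ext_1^-$ that loses its partner was matched to a point on or across the diagonal, so it is itself within $\varepsilon$ of the diagonal.
Therefore $\dper(\Dg(Z,F),\Dg(Z,F'))\le\varepsilon$, which is \eqref{eq:main}. \qed

\subsection{Proof of Corollary~\ref{cor:filter}}

Step~2 uses only the filter values on $\Xn$ and Assumption~\eqref{H2}, so it applies to $\hat f$ and $\hat{\mathrm M}_n$.
Steps~1 and~3 are unchanged. In Step~4, the triangle inequality \eqref{eq:close} gains the term $|f(p)-\hat f(p)|$. \qed

\subsection{Proof of Proposition~\ref{prop:rate}}

We use the usual covering argument \citep[see][]{Cuevas04}.
Let $t=\delta_n/8$, so that $at^b=2\log(n)/n\le1$. Choose a maximal set of centers in $\X$ at pairwise distances greater than $t$.
The balls of radius $t/2$ around them are disjoint, so there are at most $2^b/(at^b)$ centers.
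Each ball of radius $t$ around a center misses the sample with probability at most $e^{-nat^b}=n^{-2}$.
So, with probability at least $1-2^{b-1}/(n\log n)$, all these balls meet the sample.
They cover $\X$, so in that case $\disth(\X,\Xn)\le2t=\delta_n/4$, and Theorem~\ref{thm:main} applies to every admissible $f$ and $r$. \qed

\end{document}
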